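\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\e{\varepsilon}\def\x{\mathbf x}\def\one{\mathbf 1}
\def\TV{\operatorname{TV}}\def\dist{\operatorname{dist}}

\begin{document}
\title[Sharp error bounds for inhomogeneous LPP]{Sharp error bounds for last passage percolation in an inhomogeneous exponential environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the rate of convergence in the law of large numbers for last passage times whose exponential weights take their rates from a macroscopic speed function. For an arbitrary speed function bounded above and below, the mean passage time lies between the variational formulas for the two $\delta$-envelopes of the speed, up to $O(\delta^{-1}+\sqrt n)$. For piecewise $\alpha$-H\"older speeds this gives an error of order $n^{1/(1+\alpha)}$. Without discontinuities, and for endpoints off the axes, the same exponent holds for all $\alpha<2$, and the error for smoother speeds is $O(n^{1/3}(\log n)^{2/3})$.

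Two examples show that these orders, including the logarithm, are optimal.
\end{abstract}
\maketitle

\section{Introduction}
Attach independent rate one exponential variables $\tau_v$ to the sites of $\Z^2$. A \emph{speed function} is any map $c:S\to[M^{-1},M]$, where $S=[0,1]^2$. For $z\in S$ and $n\in\mathbb N$ the last passage time is
\[
G^{(n)}(z)=\max_\pi\sum_{t\ge1}\frac{\tau_{\pi_t}}{c(\pi_t/n)},
\]
where $\pi=(\pi_0,\pi_1,\dots)$ runs over up-right lattice paths from $0$ to $\fl{nz}$. Larger squares reduce to $S$ by rescaling. We never count the first vertex of a path, which changes $G^{(n)}$ by at most $M\tau_0$.

When $c\equiv1$, Rost \cite{Ros} showed that $n^{-1}G^{(n)}(x,y)\to\gamma(x,y)=(\sqrt x+\sqrt y)^2$. For Borel $c$ put
\[
I_c(\x)=\int\frac{\gamma(\x'(t))}{c(\x(t))}\,dt,\qquad \Gamma_c(u,v)=\sup_{\x}I_c(\x),\qquad \Gamma_c(z)=\Gamma_c(0,z),
\]
with the supremum over coordinatewise nondecreasing Lipschitz curves from $u$ to $v$. The main theorem of Ciech and Georgiou \cite{CG} states that
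\be\label{eq:lln}
n^{-1}G^{(n)}(z)\longrightarrow\Gamma_c(z)\qquad\text{a.s.}
\ee
when $c$ is continuous off a locally finite family of suitably regular curves. It gives no rate.

In this article we replace \eqref{eq:lln} by a two-sided inequality that holds for every $n$, every endpoint and every speed function (Theorem \ref{thm:main}). We then determine the worst possible order of $\E|G^{(n)}(z)-n\Gamma_c(z)|$ in the following classes; the precise hypotheses are in Section \ref{sec:results}.
\begin{center}
\begin{tabular}{l|l}
speed function & order of the error\\\hline
piecewise $C^\alpha$, $0<\alpha\le1$ & $n^{1/(1+\alpha)}$\\
piecewise $C^\infty$ & $n^{1/2}$\\
$C^{1,\alpha-1}$, $1<\alpha<2$, with $z$ off the axes & $n^{1/(1+\alpha)}$\\
$C^{1,1}$ or $C^\infty$, with $z$ off the axes & $n^{1/3}(\log n)^{2/3}$
\end{tabular}
\end{center}
Nothing is assumed about uniqueness or non-degeneracy of the maximisers of $I_c$.

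\subsection{Inhomogeneous growth models}
Rolla and Teixeira \cite{RT} proved \eqref{eq:lln} for continuous speeds. Georgiou, Kumar and Sepp\"al\"ainen \cite{GKS} allowed jumps along lines parallel to the diagonal, and Calder \cite{Cal} treated piecewise Lipschitz means with jumps along increasing curves. The theorem of \cite{CG} was recently used by Butt, Georgiou and Scalas \cite{BGS} to obtain hydrodynamic limits for a height-dependent TASEP. All these results are qualitative. For the related longest chain problem, Cook and Calder \cite{CC} proved convergence rates by viscosity methods. We know of no earlier rate in \eqref{eq:lln} for general speed functions.

Much more is known when the rate at $v$ has the solvable form $a(v_1)+b(v_2)$. We use the stationary versions of these models \cite{BCS,Emr} and an identity of Rains \cite{Rai}, in the manner of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} and Emrah, Georgiou and Ortmann \cite{EGO}. For homogeneous weights and directions away from the axes, estimates like Lemmas \ref{lem:up}, \ref{lem:geo} and \ref{lem:corr} go back to Basu, Sidoravicius and Sly \cite{BSS}. We need them uniformly in all parameters, so we give proofs.

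The main idea here is that enlarging the slow regions by $h$ lattice units raises the macroscopic passage time by a multiple of $h$ times the total variation of a dual variable. This is the taut string duality known from total variation regularisation \cite{MvG}. The gain pays for the entropy of all lattice paths, which we count as for greedy lattice animals \cite{CGGK}, using the van den Berg--Kesten inequality \cite{BK}.

\subsection{Organisation of the paper}
Section \ref{sec:results} states the results and two estimates for solvable environments. The examples are analysed in Sections \ref{sec:ridge} and \ref{sec:lens}. Section \ref{sec:cont} concerns the dependence of $\Gamma_c$ on $c$. The two probabilistic theorems are proved in Sections \ref{sec:proof} and \ref{sec:smooth}, which do not use the examples. The solvable estimates are proved in the Appendix.

\subsection{Commonly used notation}
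We write $|\cdot|$ for the maximum norm, $\one=(1,1)$, and $R(u,v)$ for the rectangle with corners $u\le v$. For a sequence, $\Delta y_t=y_t-y_{t-1}$ and $\TV(y)=\sum|\Delta y_t|_1$. The letters $C$ and $\kappa$ denote large and small positive constants which may change from line to line, and $\asymp$ means equality up to such factors.

The function $\gamma$ is concave and homogeneous. For $\xi=(p,q)\in(0,\infty)^2$ and $e\in\R_+^2$,
\be\label{eq:dual}
\xi\cdot e-\frac{pq}{p+q}\,\gamma(e)=\frac{(p\sqrt{e_1}-q\sqrt{e_2})^2}{p+q}.
\ee
We say that $\xi$ \emph{dominates} $\mu>0$ if $\xi\cdot e\ge\mu\gamma(e)$ for all $e\in\R_+^2$, that is, if $1/p+1/q\le1/\mu$. If moreover equality holds at some $e\ne0$, then $e$ is parallel to $(r^2,1)$ and $\xi=\mu\zeta(r)$, where $r=q/p$ and
\[
\zeta(r)=(1+1/r,\,1+r).
\]

\section{Model and results}\label{sec:results}
Let $c_\delta(z)$ and $c^\delta(z)$ be the infimum and supremum of $c$ over $\{z'\in S:|z'-z|<\delta\}$. These functions are semicontinuous whatever $c$ is.

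\begin{theorem}\label{thm:main}
There is $C=C(M)$ such that for every speed function $c$ and all $n\ge1$, $\delta>0$, $z\in S$,
\be\label{eq:main}
n\Gamma_{c^\delta}(z)-C(\delta^{-1}+\sqrt n)\le\E G^{(n)}(z)\le n\Gamma_{c_\delta}(z)+C(\delta^{-1}+\sqrt n).
\ee
\end{theorem}

As a function of $\tau$, $G^{(n)}(z)$ is $M\sqrt{2n}$-Lipschitz in $\ell^2$ and $M$-Lipschitz in $\ell^1$. Talagrand's concentration inequality for exponential variables (see \cite{BL}) therefore gives
\be\label{eq:conc}
\P\big(|G^{(n)}(z)-\E G^{(n)}(z)|\ge t\big)\le2\exp\big(-\kappa\min(t^2/n,\,t)\big).
\ee
Put $\mathcal G(\delta)=\Gamma_{c_\delta}(z)-\Gamma_{c^\delta}(z)$. For Borel $c$ it follows that
\be\label{eq:err}
\E|G^{(n)}(z)-n\Gamma_c(z)|\le n\mathcal G(\delta)+C(\delta^{-1}+\sqrt n),
\ee
and that \eqref{eq:lln} holds whenever $\mathcal G(0+)=0$. By polygonal interpolation and Jensen's inequality, the supremum of $I_c$ over piecewise $C^1$ curves, used in \cite{CG}, also lies between $\Gamma_{c^\delta}$ and $\Gamma_{c_\delta}$. The choice of curves is thus immaterial.

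We estimate $\mathcal G$ under the following conditions.

\begin{assumption}\label{ass:1}
The function $c$ is lower semicontinuous, and every point of $S$ outside a finite set $\mathcal E$ is the centre of a chart. A \emph{chart} is an open square $O$ with a continuous strictly monotone $\varphi:\R\to\R$ whose graph divides $O\cap S$ into two sides, on each of which $c$ is continuous. The graph is counted with one of them, the \emph{slow side}; the other is the \emph{fast side}. Either may be empty.
\end{assumption}

\begin{assumption}\label{ass:2}
In addition, there are $L\ge1$ and a concave modulus of continuity $\omega$ such that the chart at $z$ has radius $L^{-1}\min(1,\dist(z,\mathcal E))$, both $\varphi$ and $\varphi^{-1}$ are $L$-Lipschitz, and $c$ has modulus $\omega$ on each side.
\end{assumption}

\begin{theorem}\label{thm:pw}
Under Assumption \ref{ass:1}, $\mathcal G(0+)=0$, so \eqref{eq:lln} holds. Under Assumption \ref{ass:2}, uniformly in $z\in S$ and $\delta\le1$,
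\[
\mathcal G(\delta)\le C\big(\omega(\delta)+\delta\log(2/\delta)\big),
\]
and the logarithm can be omitted if $\mathcal E=\varnothing$. In particular, if $\omega(t)=Lt^\alpha$, where $0<\alpha<1$, or $\alpha=1$ and $\mathcal E=\varnothing$, then
\[
\sup_{z\in S}\E|G^{(n)}(z)-n\Gamma_c(z)|\le Cn^{1/(1+\alpha)}.
\]
\end{theorem}

For $\alpha=1$ and $\mathcal E\neq\varnothing$ we obtain $\sqrt{n\log n}$, and we do not claim that this logarithm is needed.

\begin{remark}[The conditions on the curves]
Assumption \ref{ass:1} asks for no differentiability. It covers every speed function of \cite{CG} without horizontal or vertical discontinuity segments, which is the class used in \cite{BGS}. Some restriction on such segments is unavoidable. Let $y_0$ be small and irrational, let $c=1$ on $\{x\le\frac12,y\ge y_0\}\cup\{x\ge\frac12,y\le y_0\}$, and let $c=2$ elsewhere. Then $\Gamma_c(1,2y_0)\ge1$. A lattice path can use only one of the two slow regions off the line $x=\frac12$, so $\varlimsup n^{-1}G^{(n)}(1,2y_0)\le\frac34+C\sqrt{y_0}$.
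\end{remark}

For differentiable speeds the error drops below $\sqrt n$.

\begin{theorem}\label{thm:smooth}
Let $1<\alpha\le2$, $c\in C^{1,\alpha-1}(S)$, $z\in(0,1]^2$ and $n\ge2$. Then
\[
\E\big(n\Gamma_c(z)-G^{(n)}(z)\big)^+\le Cn^{\frac1{1+\alpha}},\qquad
\E\big(G^{(n)}(z)-n\Gamma_c(z)\big)^+\le
\begin{cases}Cn^{\frac1{1+\alpha}},&\alpha<2,\\ Cn^{\frac13}(\log n)^{\frac23},&\alpha=2.\end{cases}
\]
Here $C$ depends only on $\alpha$, $M$, a bound on the norm of $c$, and a lower bound on $z_1\wedge z_2$.
\end{theorem}

\subsection{The ridge model}
In the first example paths are penalised for leaving the diagonal.

\begin{theorem}\label{thm:ridge}
There is an absolute constant $K$ such that the following holds for $K\le h\le n^{2/3}/K$. If $c\ge1$ everywhere and $c(x,y)\ge1+K/h$ when $|x-y|>h/n$, then $\E G^{(n)}(\one)\le4n-n/(Kh)$.
\end{theorem}

For $c=1+|x-y|^\alpha$ with $0<\alpha<2$ we have $\Gamma_c(\one)=4$, and $h=(Kn^\alpha)^{1/(1+\alpha)}$ gives an error of at least $\kappa n^{1/(1+\alpha)}$. The piecewise affine speed equal to $1+x-y$ for $y\le x$ and to $2$ for $y>x$ likewise has error at least $\kappa\sqrt n$. Finally, taking $c=1$ on $|x-y|\le2\delta$ and $c=2$ elsewhere shows that $\delta^{-1}$ is needed on the left of \eqref{eq:main}. So is $\sqrt n$, as $c\equiv1$, $z=(1,\frac1{2n})$ shows.

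\subsection{The lens model}
The second example has a continuum of maximisers.

\begin{theorem}\label{thm:lens}
There are absolute constants $\kappa>0$ and $M$ for which the following hold.
\begin{enumerate}
\item Some $c\in C^\infty(S)$ satisfies $\E G^{(n)}(\one)\ge n\Gamma_c(\one)+\kappa n^{1/3}(\log n)^{2/3}$ for all large $n$.
\item If $\ell$ is a large integer, $n$ is a multiple of $\ell$ and $\delta=\kappa\ell^{2/3}/n$, then some speed function satisfies $\E G^{(n)}(\one)\ge n\Gamma_{c_\delta}(\one)+\kappa/(2\delta)$.
\end{enumerate}
\end{theorem}

\subsection{Solvable environments}
In a finite box, give $v$ the weight $\tau_v/(a(v_1)+b(v_2))$, where $p=1/a$ and $q=1/b$ take values in $(0,\Lambda]$. Let $G^*(u,v)$ be the passage time from $u$ to $v$. Put
\[
\Phi(u,v)=\sum_{u_1<i\le v_1}p(i)+\sum_{u_2<i\le v_2}q(i),\quad X(u,v)=\sum_{u_1<i\le v_1}p(i)^2,\quad Y(u,v)=\sum_{u_2<i\le v_2}q(i)^2,
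\]
where reversing the limits of a sum changes its sign. Given a \emph{scale} $\sigma\ge20\Lambda$, set
\[
T=\Lambda\sigma^{-3}(X+Y),\qquad D=\sigma^{-2}(X-Y),\qquad d=|T|+|D|.
\]
Thus $T$ is a longitudinal and $D$ a transversal coordinate. A \emph{cell} is the set of sites in one square of the unit grid for these coordinates. The choice $(p,q)\equiv\zeta(r)$ gives the homogeneous rate one environment, for any $r>0$.

\begin{lemma}\label{lem:up}
For every site $o$ there is $F\ge0$ with $\E e^{\kappa F}\le C$, where $\kappa,C$ are absolute, such that for all $u\le v$ and all integers $1\le j\le\sigma/(2\Lambda)$,
\[
G^*(u,v)\le\Phi(u,v)+\sigma\Big[F+j\big(2+d(o,u)\wedge d(o,v)\big)+3j^2T(u,v)-\tfrac j2|D(u,v)|\Big].
\]
\end{lemma}

\begin{lemma}\label{lem:geo}
Suppose $q\ge\Lambda/A$, $u\le v$, $A^{-1}\le T(u,v)\le A$ and $|D(u,v)|\le A$. There is $H\ge0$, with $\E H^k\le C(A,k)$ for every $k$, such that each vertex $z$ of the maximal path from $u$ to $v$ satisfies
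\[
|D(u,z)|\le H,\qquad|G^*(u,z)-\Phi(u,z)|\le\sigma H.
\]
\end{lemma}

\section{The ridge model}\label{sec:ridge}
That confinement costs a positive amount because the Tracy--Widom law has negative mean is an idea used, for example, in \cite{BGHH}.

\begin{proof}[Proof of Theorem \ref{thm:ridge}]
Let $G$ be the homogeneous passage time and $\tau(\pi)$ the homogeneous weight of $\pi$. For $\e\in(0,1]$ put $\ell=\lceil(h/\e)^{3/2}\rceil$, and call $v$ \emph{central} if $|v_1-v_2|\le\e\ell^{2/3}$. Apply Lemma \ref{lem:up} with $p=q=2$, $\sigma=\ell^{1/3}$, $j=1$. For each antidiagonal we get a variable $F$ such that
\be\label{eq:r1}
G(u,v)\le2|v-u|_1+\ell^{1/3}\big(F+C+C|v-u|_1/\ell\big)
\ee
for all central $u$ on it and all $v\ge u$.

Let $Q$ be the maximum of $\ell^{-1/3}(G(u,v)-4\ell)$ over central $u,v$ on the antidiagonals $x+y=0$ and $x+y=2\ell$. By \cite{DV}, on the transversal scale $\ell^{2/3}$ this field converges in law, uniformly on compact sets, to a multiple of the Airy sheet. The limit is continuous, and its value at the origin is a positive multiple of a GUE Tracy--Widom variable, whose mean is negative. Also $Q\le F+C$. So we can fix $\e,K_0,\kappa_0>0$ with $\E\max(Q,-K_0)\le-2\kappa_0$ for all large $\ell$.

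For $0\le\mu\le1$, the variable $\mu\tau$ is below $\tau-(1-\mu)$ in the convex order, and passage times are convex in the weights. At non-central sites $1-1/c\ge K/(2h)$. Hence
\[
\E G^{(n)}(\one)\le\E\max_\pi\Big[\tau(\pi)-\frac K{2h}\#\{\text{non-central vertices of }\pi\}\Big]
\le\frac1\ell\sum_{s=1}^\ell\E\max_\pi\Big[\tau(\pi)-\frac K2\ell^{1/3}b_s(\pi)\Big],
\]
where $b_s$ counts the non-central vertices on the antidiagonals $x+y=2(s+i\ell)$, $i\ge0$.

Fix $s$. These antidiagonals cut $\pi$ into $n/\ell+O(1)$ blocks and two end pieces. Call a block good if both its endpoints are central; at most $2b_s$ blocks are not good. Bound good blocks by copies $Q_i$ of $Q$. Each maximal remaining stretch starts at a central site, so \eqref{eq:r1} applies to it. Thus the $s$-th expectation is at most
\[
4n+C\ell^{1/3}+\ell^{1/3}\sum_i\E\max\big(Q_i,\,F_i+C-K/4\big).
\]
For large $K$ both $\ell$ and $n/\ell$ are large, and each summand is at most $-\kappa_0$. The result is at most $4n-\kappa_0n\ell^{-2/3}/2\le4n-n/(Kh)$.
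\end{proof}

\section{The lens model}\label{sec:lens}
Let $\chi$ be a smooth nondecreasing function of $x+y$, equal to $0$ for $x+y\le2/3$ and to $1$ for $x+y\ge4/3$. In the open square define
\[
U(z)=(1-\chi)\gamma(z)+\chi\,\big(4-\gamma(\one-z)\big),\qquad c_0=1/U_x+1/U_y.
\]
Since $\gamma(z)+\gamma(\one-z)\le4$, we have $\nabla U\ge(1-\chi)\nabla\gamma(z)+\chi\nabla\gamma(\one-z)$. Hence $c_0\le1$, with equality on the diagonal and outside the band $2/3\le x+y\le4/3$. Take a smooth $\phi:\R\to[0,1]$, equal to $1$ near $0$ and supported in $[-\frac13,\frac13]$. The \emph{lens of aperture} $\eta\in(0,1]$ is
\[
c=1-\phi\big((x-y)/\eta\big)(1-c_0).
\]
As $1-c_0$ vanishes to second order on the diagonal, $\|c\|_{C^2}\le C$ and $|\nabla c|\le C\eta$.

Because $c\ge c_0$, \eqref{eq:dual} gives $I_c(\x)\le U(\one)-U(0)=4$. Equality holds for flow lines of $(U_y^2,U_x^2)$ that stay where $c=c_0$. These are rays from $0$ before the band and rays to $\one$ after it, and the diagonal is one of them. So $\Gamma_c(\one)=4$, and every ray from $0$ with slope within $\kappa\eta$ of $1$ begins a maximiser.

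\begin{proof}[Proof of Theorem \ref{thm:lens}]
Write $\eta=Rn^{-1/3}$. We claim that for $R$ larger than an absolute constant,
\be\label{eq:l1}
\E G^{(n)}(\one)\ge4n+n^{1/3}\big(\kappa(\log R)^{2/3}-C\big).
\ee
Work in lattice units. Choose at least $\kappa\sqrt R$ maximisers whose segments in the homogeneous slab $n/3\le x+y\le2n/3$ are $\sqrt R\,n^{2/3}$ apart. Cut each segment into $g=\fl{\e\log R}$ equal parts, rounding the cut points to lattice points on common antidiagonals.

Call a part with displacement $e$ good if some path joining its endpoints within distance $C_1n^{2/3}$ of it has weight at least $\gamma(e)+(n/g)^{1/3}$. Homogeneous passage times, centred by $\gamma$ and scaled by the cube root of the distance, have Tracy--Widom limits uniformly over compact sets of slopes \cite{Joh,BBP}, and this law has unbounded support. Together with Lemma \ref{lem:geo}, this shows that a part is good with probability bounded below, if $C_1$ is large. These events are independent. For small $\e$, a given segment has only good parts with probability at least $R^{-1/4}$, so with probability at least $1/2$ some segment does.

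Force the path through the first such segment. It gains $g^{2/3}n^{1/3}-Cg$ in the slab. The weights outside the slab are independent of this choice, and by the first bound of Theorem \ref{thm:smooth} the expected loss there is at most $Cn^{1/3}$. The same bound controls the loss when no such segment exists. This proves \eqref{eq:l1}, and $\eta=1$ gives part (1).

For (2), fix $R$ so that \eqref{eq:l1} gives $\E G^{(\ell)}(\one)\ge4\ell+\ell^{1/3}$ with $\eta=R\ell^{-1/3}$. Place $n/\ell$ copies of this $\ell\times\ell$ square corner to corner along the diagonal, with rate $2$ elsewhere. Then $\E G^{(n)}(\one)\ge4n+n\ell^{-2/3}$.

Put $h=n\delta$ and let $\Omega$ be the closed $h$-neighbourhood of the squares. To bound $\Gamma_{c_\delta}$ from above, lower $c_\delta$ to $1$ on $\partial\Omega$. We may then consider only curves in $\Omega$: an excursion with displacement $e$ collects at most $\gamma(e)/2\le|e|_1$, and a replacement inside $\Omega$ collects at least $|e|_1$. Such a curve crosses the antidiagonal through each corner within distance $h$ of that corner.

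Between consecutive crossings, replacing $c_\delta$ by the lens, extended by $1$, costs at most $C\eta h$. If the curve misses the support of $1-c$, it then collects at most $4\ell$. Otherwise, straighten it before its first and after its last point in that support. These two segments have slope $1+O(\eta)$, so moving the crossings to the corners costs at most $C\eta h$. Thus $n\Gamma_{c_\delta}(\one)\le4n+C\eta hn/\ell=4n+CR\kappa n\ell^{-2/3}$. Choose $\kappa$ with $CR\kappa\le1/2$.
\end{proof}

\section{Continuity properties of $\Gamma_c$}\label{sec:cont}
As in \cite[Section 5]{CG}, we shift curves towards the slow side. Suppose $\varphi$ is increasing and the slow side is below the graph; the other case follows by exchanging coordinates. For a nondegenerate rectangle $R(u,v)$ and small $\e$, let
\[
\psi(z)=z+\e\Big(\frac{v_1-z_1}{v_1-u_1},\,-\frac{z_2-u_2}{v_2-u_2}\Big).
\]
If $\x$ runs from $u$ to $v$, then $\psi\circ\x$, completed by two axis-parallel segments, is an admissible curve from $u$ to $v$. The map $\psi$ strictly increases $g(z)=\varphi(z_1)-z_2$, except at the corner $(v_1,u_2)$.

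\begin{proof}[Proof of Theorem \ref{thm:pw}]
\emph{Assumption \ref{ass:1}.} Parametrise curves by $x+y$. Along a sequence $\delta\to0$, near-maximisers $\x_\delta$ for $c_\delta$ converge uniformly to a curve $\x$. For continuous $0<f\le c$, Jensen's inequality on fine partitions gives $\varlimsup I_{c_\delta}(\x_\delta)\le I_f(\x)$. Letting $f\uparrow c$ gives $\lim\Gamma_{c_\delta}\le I_c(\x)$.

Set aside arcs of $\x$ of arbitrarily small length around $\mathcal E$, and cut the rest into finitely many arcs inside charts. If an arc meets the graph more than once, then $\varphi$ is increasing, and we apply $\psi$ between the first and last meeting points. Points of the graph move into the open slow side, and $c$ is continuous at all other points. So $\lim_{\e\to0}\lim_{\delta\to0}c^\delta(\psi(z))=c(z)$ along this part. By bounded convergence, $\lim\Gamma_{c^\delta}\ge I_c(\x)$.

\emph{Assumption \ref{ass:2}.} Let $\x$ be any curve and $\delta$ be small. The part of $\x$ within $2L\delta$ of $\mathcal E$ has length $O(\delta)$. Cut the rest into arcs, each in the central half of a chart of radius at least $2\delta$. There are $O(1)$ arcs for each dyadic range of the distance to $\mathcal E$, and $O(1)$ in all if $\mathcal E=\varnothing$. It suffices to modify each arc, keeping its endpoints, so that passing from $c_\delta$ to $c^\delta$ costs at most $C\delta$ plus $C\omega(\delta)$ per unit length.

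Let $u\le v$ be the first and last points of the arc within $\delta$ of the graph. Elsewhere $c^\delta\le c_\delta+\omega(2\delta)$. Fix a large $K=K(L)$. If $|v-u|\le K^2\delta$, which is always so for decreasing $\varphi$, we are done. Otherwise both sides of $R(u,v)$ are at least $|v-u|/(2L)$. Apply $\psi$ with $\e=K\delta$. This multiplies $\gamma(\x')$ by at least $1-2L\e/|v-u|$, at a total cost $C\delta$.

We have $g(\psi(z))\ge g(z)+|\psi(z)-z|/L$ and $g(v_1,u_2)\ge|v-u|/(3L)$. A point with $|g(z)|\le(L+1)\delta$ is therefore at distance at least $|v-u|/C(L)$ from that corner, and $\psi$ moves it by at least $K\delta/C(L)$. Hence $g(z)\ge-(L+1)\delta$ implies $g(\psi(z))\ge(L+1)\delta$. So either the $\delta$-ball about $z$ lies in the fast side, or the $\delta$-ball about $\psi(z)$ lies in the slow side.

Now $c(z'')\le c(z')+2\omega(|z'-z''|)$ unless $z'$ is slow and $z''$ is fast; if $z'$ is fast and $z''$ is slow, use lower semicontinuity at the first slow point of the segment from $z'$ to $z''$. Thus $c^\delta(\psi(z))\le c_\delta(z)+C\omega(\delta)$, as required. The last assertion is \eqref{eq:err} with $\delta=n^{-1/(1+\alpha)}$.
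\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We work in lattice units. After dividing the weights by $M$, their means lie in $[m,1]$ with $m=M^{-2}$. Constants may depend on $m$.

\begin{lemma}[Taut strings]\label{lem:taut}
Let $v_0\le\dots\le v_N$ in $\R^2$ with $v_N-v_0\in(0,\infty)^2$, and let $\mu_1,\dots,\mu_N,K>0$. There are $v_0=y_0\le\dots\le y_N=v_N$ with $|y_t-v_t|\le K$, and $\xi_t$ dominating $\mu_t$, such that $\xi_t\cdot\Delta y_t=\mu_t\gamma(\Delta y_t)$ and
\be\label{eq:taut}
\sum_t\mu_t\gamma(\Delta y_t)=\sum_t\xi_t\cdot\Delta v_t+K\TV(\xi).
\ee
\end{lemma}
\begin{proof}
Let $(y_t)$ maximise the concave function $\sum\mu_t\gamma(\Delta y_t)$ under the stated constraints. Mixing $(v_t)$ with the straight line gives a feasible sequence with strictly positive increments, so the sum rule for superdifferentials applies. It yields supergradients $\xi_t$ of $\mu_t\gamma$ at $\Delta y_t$ such that $\xi_t-\xi_{t+1}$ is an outer normal at $y_t$ to the square $|y-v_t|\le K$. This means $(\xi_t-\xi_{t+1})\cdot(y_t-v_t)=K|\xi_t-\xi_{t+1}|_1$. Homogeneity gives the stated properties of $\xi_t$, and summation by parts gives \eqref{eq:taut}.
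\end{proof}

\subsection{Upper bound}
We use the following form of the van den Berg--Kesten inequality.

\begin{lemma}\label{lem:bk}
Let $\mathcal A_1,\dots,\mathcal A_l$ be finite families of paths. For $\pi\in\mathcal A_i$ let $g_i(\pi)\ge0$ be an increasing function of the weights collected by $\pi$. Then
$\E\max\prod_ig_i(\pi^i)\le\prod_i\E\max_{\mathcal A_i}g_i$,
where the first maximum is over choices $\pi^i\in\mathcal A_i$ that collect no weight twice.
\end{lemma}
\begin{proof}
One site at a time, replace $\tau_v$ by independent copies $\tau^i_v$, one for each $i$. Given all other variables, the maximum has the form $\max_ih_i(\tau_v)$ with $h_i$ increasing. It becomes $\max_ih_i(\tau_v^i)$, which is stochastically larger. When all sites are replaced, drop the constraint and use independence.
\end{proof}

\begin{proposition}\label{prop:U}
Let $w$ be a perfect square. There is $Z\ge0$ with $\E Z\le C$ such that, for all paths $\pi$ of $N$ steps from $0$, all $\mu_t\in[m,1]$ and all $\xi_t$ dominating $\mu_t$,
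\[
\sum_t\mu_t\tau_{\pi_t}\le\sum_t\xi_t\cdot\Delta\pi_t+C\big(w\TV(\xi)+N/w+w+wZ\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: labels.} The \emph{labels} are the numbers $r_k=w/k^2$, $1\le k\le\sqrt w$, and their reciprocals. To $r=r_k$ attach the parameters $(p,q)=\zeta(r)$, $\Lambda=2r$ and $\sigma=20\Lambda k=40w/k$. For reciprocals exchange the coordinates. The distance $d$ of the label $r_k$ satisfies
\[
d\big(0,(x,y)\big)\asymp k|x|/w^2+|y-k^4x/w^2|/k^2.
\]
So cells have diameter at most $Cw^2$, and neighbouring labels have comparable distances. In particular, a cell meets boundedly many cells of a neighbouring label.

For a path from $u$ to $v$ with homogeneous weight $W$ and label $r$, define
\[
f=\Big(\sigma^{-1}\big[W-\zeta(r)\cdot(v-u)-|v-u|_1/w\big]+\tfrac14d(u,v)\Big)^+.
\]
For $r\ge1$ we have $4T\le8\Lambda\sigma^{-3}X+|D|/5$ and $8\Lambda\sigma^{-2}X=X/(100w)\le|v-u|_1/w$. Lemma \ref{lem:up} with $j=1$ now shows that
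\be\label{eq:f}
\text{the maximum of $f$ over all paths starting in a given cell is at most }F+4.
\ee

\emph{Step 2: counting.} Divide $\pi$ into consecutive pieces, possibly empty, and label them so that consecutive labels are equal or neighbouring. Let $f_i,d_i,\sigma_i,k_i$ refer to the $i$-th piece. For a set $J$ of indices put $\chi_1=\log k_1$, and $\chi_i=\log(2w)\,1_{\{i-1\notin J\}}$ for $i>1$. We claim that for each $\e>0$ there are $K$ and $Z\ge0$, with $\E Z\le C$, such that for all paths, divisions, labels and $J$,
\be\label{eq:greedy}
\sum_{i\in J}\big(f_i-\e d_i-K-K\chi_i\big)\le Z+N/w^2.
\ee
For each $i\in J$ in turn, record its label, the cells of its two endpoints, and its type. The type is \emph{initial} if $i=1$, \emph{continuing} if $i-1\in J$, and \emph{jump} otherwise. Let $\bar d_i\le d_i$ be the $d$-distance between the two cells. For a jump, let $g_i$ be the $\ell^1$-distance of the starting cell from the last recorded cell, or from $0$ if there is none. For other types let $g_i=0$. Then $\sum g_i\le N$.

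For a fixed record with $l$ entries, \eqref{eq:f} and Lemma \ref{lem:bk} give $\E\max e^{\kappa\sum f_i}\le C^l$. Given the earlier entries, the sum of $\exp(-\kappa(\e\bar d_i+K\chi_i+g_i/w^2))$ over the next entry is at most $C(\e)$, provided $\kappa K\ge5$. Indeed, the sum over the final cell is bounded. For the label and starting cell, a continuing piece has boundedly many choices, an initial piece contributes $2\sum k^{-5}$, and a jump contributes at most $2\sqrt w\cdot Cw^4\cdot(2w)^{-5}$. So the least $Z$ in \eqref{eq:greedy} satisfies $\E e^{\kappa Z}\le\sum_{l\ge0}(C(\e)e^{-\kappa K})^l\le2$ for large $K$.

\emph{Step 3: rounding.} Put $V=\TV(\xi)$. Interpolate $\xi=(p,q)$ linearly to $t\in[1,N]$, and then subtract $(p\wedge q-2)^+$ from both coordinates. This lowers $\xi$, at most triples its variation, and preserves domination. Now $p\wedge q\in[m,2]$. Increase $\mu$ to $pq/(p+q)\in[m,2]$ and put $\rho=q/p$. Then $\xi=\mu\zeta(\rho)$ and $\TV(\mu)+\TV(\log\rho)\le CV$.

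We round $\mu$ and $\rho$ using independent auxiliary thresholds that do not depend on $t$; write $\hat\E$ for the average over them. Round $\mu$ to $\hat\mu\in\{m,2\}$ by comparing it with a uniform point of $[m,2]$. Round $\rho\in[r_{k+1},r_k]$ to an endpoint $\hat\rho$ in the same way, and put $\hat\rho=w$ if $\rho>w$. If $\rho<1$, round $1/\rho$ instead. On $[r_{k+1},r_k]$ the chord of $1/r$ exceeds $1/r$ by at most $(r_{k+1}^{-1/2}-r_k^{-1/2})^2=1/w$. Therefore
\[
\hat\E\hat\mu=\mu,\qquad\hat\E\zeta(\hat\rho)\le\zeta(\rho)+w^{-1}\one.
\]
The maximal intervals on which $(\hat\mu,\hat\rho)$ is constant divide $\pi$ as in Step 2, and
\be\label{eq:round}
\sum_t\big(\mu_t\tau_{\pi_t}-\xi_t\cdot\Delta\pi_t\big)\le\hat\E\sum_i\sigma_i\big(2f_i-\tfrac m4d_i\big)+4N/w.
\ee
The mean number of changes of $\hat\mu$ is at most $CV$. The mean number of changes between $r_{k+1}$ and $r_k$ is the variation of $\rho$ within that interval divided by $r_k-r_{k+1}\asymp r_k/k$. Each such change starts a piece with $\sigma\asymp w/k$. Hence
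\be\label{eq:sig}
\hat\E\sum_i\sigma_i\le Cw(1+V).
\ee

\emph{Step 4: summing over scales.} Let $s_i$ be the value of $\sqrt{w\min(w,p\vee q)}$ at some point of the $i$-th interval. Then $s_i\asymp\sigma_i$, $s_i\le w$ and $\TV(s)\le C\sqrt w\,V$. For a suitable $\e=\e(m)$, the sum over $i$ in \eqref{eq:round} is at most $C\sum s_i(f_i-\e d_i)$. Apply \eqref{eq:greedy} to $J=\{i:s_i>s\}$ and integrate over $0<s<w$:
\[
\sum_is_i(f_i-\e d_i)\le wZ+N/w+K\Big(\sum_is_i+s_1\log k_1+\log(2w)\TV(s)\Big).
\]
Here $s_1\log k_1\le Cw$ and $\log(2w)\TV(s)\le CwV$. With \eqref{eq:round} and \eqref{eq:sig} this finishes the proof.
\end{proof}

\subsection{Lower bound}

\begin{lemma}[Passage times in corridors]\label{lem:corr}
Let $r,k\ge1$, and let $z=(x,y)\in\Z_+^2$ satisfy $x\le r^2k^3$ and $|y-x/r^2|\le A(1+x/(r^2k))$. There is a random path $\pi$ from $0$ to $z$, always within vertical distance $C(A)k^2$ of the line $y=x/r^2$, with
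\[
\E\max_t\Big|\sum_{1\le s\le t}\tau_{\pi_s}-\zeta(r)\cdot\pi_t\Big|\le C(A)\,rk.
\]
\end{lemma}
\begin{proof}
If $x\le r^2$, then $y\le C$, and any fixed path works by Doob's inequality. Otherwise decrease $k$ until $x=r^2k^3$.

For each $g\ge0$ with $k_g=2^{-g}k\ge1$, join the points $\fl{i8^{-g}z}$, $0\le i\le8^g$, by maximal paths. Each displacement $(x',y')$ has $x'\asymp r^2k_g^3$ and $|y'-x'/r^2|\le Ck_g^2$. So Lemma \ref{lem:geo} applies with $(p,q)=\zeta(r)$, $\Lambda=2r$ and $\sigma=40rk_g$. Let $H_g$ be the largest of the $8^g$ resulting variables. The concatenated path stays within $Ck^2(1+4^{-g}H_g)$ of the line, and its error is at most $C8^gH_grk$.

Use the first $g$ with $H_g\le4^g$. If there is none, use the last $g$, for which confinement is automatic because $y'$ and $x'/r^2$ are bounded. Since $\E H_g^j\le C_j8^g$ for all $j$, the Cauchy--Schwarz and Markov inequalities give $\E H_0+\sum_{g\ge1}8^g\,\E[H_g;H_{g-1}>4^{g-1}]\le C$.
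\end{proof}

\begin{proposition}\label{prop:L}
Let $y_0=0,\dots,y_N\in\R^2$ have $y_N\in\Z^2$ and $\Delta y_t=(\rho_t^2,1)/(1+\rho_t^2)$ with $\rho_t>0$. Let $\nu_t\in[0,1]$, $V=\TV(\nu)+\TV(\log\rho)$ and $w\ge1$. There is a random path $\pi$ from $0$ to $y_N$ with $|\pi_t-y_t|\le Cw$ and
\[
\E\sum_t\nu_t\tau_{\pi_t}\ge\sum_t\nu_t\gamma(\Delta y_t)-C(wV+N/w+w).
\]
\end{proposition}
\begin{proof}
Divide time into blocks. Suppose a block starts at $s$ and $\rho_{s+1}\ge1$; otherwise exchange coordinates. Put $r=\rho_{s+1}\wedge w$ and $k=\sqrt{w/r}$. The block lasts as long as $t-s\le r^2k^3$ and $|\log(\rho_t/\rho_{s+1})|\le1/k$. Since $rk=w/k=r^2k^3/w$,
\be\label{eq:blocks}
\sum_{\rm blocks}rk\le wV+2N/w+w.
\ee
Within a block $|r/\rho_t-1|\le C/k$. So $y$ stays within $Ck^2$ of a line of slope $r^{-2}$, and \eqref{eq:dual} gives $0\le\zeta(r)\cdot\Delta y_t-\gamma(\Delta y_t)\le C/w$.

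Round the endpoints of the block along their antidiagonals and join them by Lemma \ref{lem:corr}. Then $|\pi_t-y_t|\le Ck^2\le Cw$. The quantity $|\zeta(r)\cdot(\pi_t-y_t)|$ is at most $Crk^2=Cw$ throughout, and at most $Cr$ at both ends. Hence $\Psi_t=\sum_{s<i\le t}(\tau_{\pi_i}-\gamma(\Delta y_i))$ satisfies $\E\max_t|\Psi_t|\le Cw$, and $\E|\Psi_t|\le Crk$ at the end of the block. Summation by parts bounds $\E|\sum\nu_t\Delta\Psi_t|$ by $Crk$ plus $Cw$ times the variation of $\nu$ in the block. Now use \eqref{eq:blocks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v\in\Z_+^2$, $N=|v|_1$ and $\mu:R(0,v)\to[m,1]$. Let $G$ be the passage time to $v$ with weights $\mu(u)\tau_u$. Write $\mu_h,\mu^h$ for the envelopes of radius $h\ge1$, and $\Gamma[\mu]=\Gamma_{1/\mu}(0,v)$. We show
\be\label{eq:lattice}
\Gamma[\mu_h]-C(N/h+h)\le\E G\le\Gamma[\mu^h]+C(N/h+h).
\ee
This is immediate if $v$ is on an axis. It also holds for bounded $h$, since all three quantities are $O(N)$. Otherwise take a perfect square $w\in[\e h/4,\e h]$, where $\e=\e(m)$ is small.

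For the upper bound, apply Lemma \ref{lem:taut} to the maximal path $v_t=\pi_t$, with $\mu_t=\mu(\pi_t)$ and $K=h/4$. On the $t$-th segment of the polygon $(y_t)$ we have $\mu^h\ge\mu_t$. So \eqref{eq:taut} gives $\sum\xi_t\cdot\Delta\pi_t+\frac h4\TV(\xi)\le\Gamma[\mu^h]$. Since $Cw\le h/4$, Proposition \ref{prop:U} gives the claim.

For the lower bound, take any curve $\x$ from $0$ to $v$, parametrised by $x+y$. Apply Lemma \ref{lem:taut} with $v_t=\x(t)$, $\mu_t=\sup_{[t-1,t]}\mu_h(\x)$ and $K=h/4$. By domination and Jensen's inequality,
\[
\sum\mu_t\gamma(\Delta y_t)\ge\int\mu_h(\x)\gamma(\x')+\tfrac h4\TV(\xi).
\]
Discard the segments with $\Delta y_t=0$. On the others $\xi_t=\mu_t\zeta(\rho_t)$ and the direction is $(\rho_t^2,1)$, so along the polygon $\TV(\mu)+\TV(\log\rho)\le C\TV(\xi)$.

Resample the polygon at integer values of $x+y$, and give each new segment the largest $\mu_t$ that it covers. This does not increase either variation and, by concavity, does not decrease the sum. Apply Proposition \ref{prop:L}. Each vertex of the resulting path is within $Cw+h/4+2<h-1$ of the point $v_t$ whose $\mu_t$ it uses, so its true mean is at least $\mu_t$. The loss $Cw\TV(\xi)$ is covered by the gain $\frac h4\TV(\xi)$. This proves \eqref{eq:lattice}.

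Finally take $v=\fl{nz}$ and $h=\min(n\delta,\sqrt n)-1$; if $h<1$ the theorem is trivial. A curve to $v$ extends to $nz$. Conversely, taking the coordinatewise minimum with $v$ moves a curve to $nz$ by less than $1$, and by Cauchy--Schwarz it changes $\gamma(\x')$ by at most $C\sqrt n$ in $L^1$. So \eqref{eq:lattice} implies \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}
Extend $c$ to $\R^2$ with comparable bounds and norm. Put $c_n=c(\cdot/n)$ and $\Gamma_n=\Gamma_{c_n}$, and let $G(u,v)$ be the passage time for the rates $c_n$. We may assume that $n$ is large. Rescaling the two coordinates gives $\Gamma_n(0,\fl{nz})=n\Gamma_c(z)+O(1)$. Along a maximiser, $c_n$ agrees to first order with a solvable environment.

\begin{lemma}\label{lem:EL}
Let $u\le v$, $|v-u|\le2n$, and let $v-u$ have slope in $[\eta,1/\eta]$. There are a maximiser $\x$ of $\Gamma_n(u,v)$, parametrised by $x+y$, and a Lipschitz function $\xi=(p,q)$ with $1/C\le p,q\le C(\eta)$, such that
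\be\label{eq:EL}
\frac1p+\frac1q=c_n(\x),\qquad\x'=\frac{(q^2,p^2)}{p^2+q^2},\qquad\xi'=\gamma(\x')\,\nabla(1/c_n)(\x).
\ee
The functions defined by $a(x_1(t))=1/p(t)$ and $b(x_2(t))=1/q(t)$ satisfy
\be\label{eq:fit}
|c_n(y)-a(y_1)-b(y_2)|\le C(\eta)\big(\dist(y,\x)/n\big)^\alpha,\qquad y\in R(u,v).
\ee
\end{lemma}
\begin{proof}
A maximiser exists by the compactness argument of Section \ref{sec:cont}. Put $\mu=1/c_n$, and let $P(t)$ be the integral of $\gamma(\x')\nabla\mu(\x)$ from $t$ to the end. Perturb $\x$ by a convex combination with another curve and use the concavity of $\gamma$. This shows that $e=\x'$ maximises $\int(\mu(\x)\gamma(e)+P\cdot e)$ over bounded $e\ge0$ with $\int e=v-u$. This concave problem has a Lagrange multiplier $\lambda\in\R^2$, because $v-u$ lies in the open quadrant.

Thus $\xi=\lambda-P$ is almost everywhere a supergradient of $\mu(\x)\gamma$ at $\x'$, which gives \eqref{eq:EL}. The slope $p^2/q^2$ of $\x$ is continuous and somewhere equals that of $v-u$. There $p,q\le C(\eta)$, and $|\xi'|\le C/n$ gives the bound everywhere.

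By \eqref{eq:EL}, $p^2x_1'=q^2x_2'=\mu^2\gamma(\x')$, and hence $(a',b')=\nabla c_n$ along $\x$. So the vertical derivative of $c_n-a-b$ at $y$ is the difference of $\partial_2c_n$ at $y$ and at the point of $\x$ at the same height. Integrating vertically from $\x$ gives \eqref{eq:fit}.
\end{proof}

Use $a,b$ as a solvable environment in $R(u,v)$. The sums $\Phi,X,Y$ differ by $O(1)$ from the corresponding integrals. Along $\x$ the integrals $X$ and $Y$ are equal, and the integral $\Phi$ equals $I_{c_n}(\x)$. For $\beta\le1$ put
\[
w=\fl{(\beta n^\alpha)^{1/(1+\alpha)}},\qquad\sigma=\sqrt w,\qquad\ell=\sigma^3.
\]
At the scale $\sigma$, \eqref{eq:fit} reads
\be\label{eq:fit2}
|c_n(y)-a(y_1)-b(y_2)|\le C\beta\,(1+|D(u,y)|)^\alpha/w.
\ee

\textbf{Lower bound.} Take $\beta=1$ and a maximiser from $0$ to $\fl{nz}$. Mark lattice points within distance $1$ of it, at spacings of order $\ell$, and join them by maximal paths of the solvable environment. By Lemma \ref{lem:geo} and \eqref{eq:fit2}, each has true weight at least $\Phi-C\sigma(1+H)^3$. The total expected loss is at most $C\sigma n/\ell=Cn/w$, as claimed.

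\textbf{Upper bound.} Take $\beta=1$ if $\alpha<2$, and $\beta=(\log n)^{-2}$ if $\alpha=2$. Then $\kappa n^{3/4}\le\ell=o(n)$. Cut the maximal path at fixed antidiagonals, with spacings of order $\ell$, at the points $0=u_0,\dots,u_J=\fl{nz}$.

\emph{Step 1: the slopes are bounded.} By \eqref{eq:lattice} with $h=\sqrt n$ and \eqref{eq:conc}, with probability at least $1-n^{-2}$ we have $|G(u,v)-\Gamma_n(u,v)|\le C\sqrt{n\log n}$ for all $u\le v$ in $nS$. The complement contributes $O(1)$ to the expectation. On this event some curve through all the $u_i$ is optimal up to $o(\ell)$ for any given pair $u_{i-1},u_i$; more precisely,
\be\label{eq:near}
\Gamma_n(0,u_{i-1})+\Gamma_n(u_{i-1},u_i)+\Gamma_n(u_i,u_J)\ge\Gamma_n(0,u_J)-C\sqrt{n\log n}.
\ee
Suppose $u_i-u_{i-1}$ has slope below $\eta$. Take a curve attaining the left side, and add $\eta x_1'$ to $x_2'$ between these two points. Since $\sqrt{s+\eta}-\sqrt s$ is convex and decreasing, this gains at least $\kappa\sqrt\eta\,\ell$. Restore the endpoint by a vertical contraction of ratio $1-O(\eta\ell/n)$. All points have moved by $O(\eta\ell)$, so the total loss is at most $C\eta\ell$. For a small fixed $\eta$ this contradicts \eqref{eq:near}. By symmetry, all slopes lie in $[\eta,1/\eta]$.

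\emph{Step 2: one block.} Fix a grid of spacing $w$ on each antidiagonal, containing $u_0$ and $u_J$, and let $z_i$ be the grid point nearest to $u_i$. We call $(z_i)$ the skeleton. For each possible pair $z_{i-1},z_i$, fix a maximiser from $o=z_{i-1}-2w\one$ to $z_i+2w\one$ as in Lemma \ref{lem:EL}, with its function $\Phi_i$. Let $F_i$ be the maximum of $(G(u,v)-\Phi_i(u,v))/\sigma$ over $u,v$ on the two antidiagonals within distance $w$ of $z_{i-1},z_i$. For a fixed skeleton the $F_i$ are independent. We claim that $\E e^{\kappa F_i}\le C$.

Consider a path from $u$ to $v$ on which $|D(o,\cdot)|$ attains its maximum $R\le C\sigma$ at $y$. Apply Lemma \ref{lem:up} to $(u,y)$ and $(y,v)$, with $j=\lceil\e(1+R)\rceil$ and $\e$ small. The solvable weight of the path is then at most $\Phi_i+\sigma(2F+C-\kappa R^2)$. By \eqref{eq:fit2} and the boundedness of the rates, the true weight exceeds it by at most $C\sigma(\beta(1+R)^\alpha+F)$. Since $\alpha<2$ or $\beta\to0$, we get $F_i\le C(1+F)$, proving the claim.

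In addition, for $u,v$ within $2w$ of $z_{i-1},z_i$,
\be\label{eq:GP}
\Gamma_n(u,v)\ge\Phi_i(u,v)-C\sigma.
\ee
Indeed, use the curve along which the integrals $X$ and $Y$ grow proportionally. By \eqref{eq:dual} it loses at most $C(\sqrt X-\sqrt Y)^2\le Cw^2/\ell=C\sigma$ for the rates $a+b$. On it $|D|\le C$, so by \eqref{eq:fit2} passing to $c_n$ costs another $C\sigma$.

\emph{Step 3: corners.} Let $\theta_i^-$ and $\theta_i^+$ be the values of $p-q$ at the start and end of the $i$-th maximiser. Moving $u_i$ by $\pm(w,-w)$ changes $\Phi_i+\Phi_{i+1}$ by $\pm w(\theta_i^+-\theta_{i+1}^-)+O(\sigma)$, because $w^2/n\le\sigma$. Make the favourable move for every $0<i<J$. Then \eqref{eq:GP} and superadditivity give
\be\label{eq:skel}
G(0,u_J)-\Gamma_n(0,u_J)\le\sigma\Big[\sum_{i=1}^J(F_i+C)-\sigma\sum_{i=1}^{J-1}|\theta_i^+-\theta_{i+1}^-|\Big].
\ee

\emph{Step 4: counting skeletons.} Fix $z_{i-1}$ and take two choices of $z_i$ whose values $\theta_i^-$ differ by at most $1/\sigma$. As $1/p+1/q$ is prescribed at $o$, their initial values of $\xi$ differ by at most $C/\sigma$. Let $s$ be the uniform distance between the two functions $\xi$. By \eqref{eq:EL} the curves are within $C\ell s$ of each other, and
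\[
s\le\frac C\sigma+\frac{C\ell}n\Big(s+(\ell s/n)^{\alpha-1}\Big),\qquad\text{so}\qquad\sigma s\le C+C\beta(\sigma s)^{\alpha-1}.
\]
Thus $s\le C/\sigma$, and the two choices of $z_i$ are within $Cw$. Each interval of length $1/\sigma$ for $\theta_i^-$ therefore allows only $O(1)$ choices of $z_i$.

There are at most $Cn$ choices of $z_1$. Hence the sum over skeletons of $\E e^{\kappa[\cdots]}$, with the bracket from \eqref{eq:skel}, is at most $nC^J$. By Jensen's inequality,
\[
\E\big(G(0,u_J)-\Gamma_n(0,u_J)\big)^+\le C\sigma(J+\log n)\le C\big(n/w+\sqrt w\log n\big).
\]
This is $O(n^{1/(1+\alpha)})$ for $\alpha<2$, and $O(n^{1/3}(\log n)^{2/3})$ for $\alpha=2$.\qed

\appendix
\section{Estimates for solvable environments}
On the south and west sides of a larger box, replace the weights by $\tau_v/a(v_1)$ and $\tau_v/b(v_2)$. Let $B(v)$ be the passage time from its corner and $B(u,v)=B(v)-B(u)$. Then $G^*(u,v)\le B(u,v)$, with equality if $u$ is on the maximal path to $v$.

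We use the Burke property \cite{BCS,Emr}: the increments of $B$ over the edges of a down-right path are independent exponentials, with rates $a(i)$ horizontally and $b(i)$ vertically, and $B(u,\cdot)$ is a process of the same kind with its corner at $u$. Put $\bar B=B-\Phi$.

\begin{lemma}\label{lem:mgf}
Let $\Lambda'$ be the largest $p(i)$ or $q(i)$ occurring in $\Phi(u,v)$, and $0<\theta\le1/(6\Lambda')$. Then
\[
\E e^{\theta|\bar B(u,v)|/2}\le Ce^{CQ},\qquad Q=\theta^2|X-Y|+\theta^3\Lambda|X+Y|.
\]
\end{lemma}
\begin{proof}
If $u,v$ are not ordered, then $\bar B$ is a sum of independent signed centred exponentials with total variance $|X-Y|$, and the bound is elementary.

Let $u\le v$. Let $B_{s,t}$ be the passage time from $u$ to $v$ with rates $a+s$ on the south side and $b+t$ on the west side of $R(u,v)$, built from the same $\tau$. Rains's identity \cite{Rai,EJS} is
\[
\E e^{(s+t)B_{s,t}}=\prod_{u_1<i\le v_1}\frac{a(i)+s}{a(i)-t}\prod_{u_2<i\le v_2}\frac{b(i)+t}{b(i)-s}.
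\]
To see it, split $B_{s,t}$ into its increments along the south and east sides. The first part tilts the south rates to $a-t$ and gives the first product. The tilted model is stationary with parameters $(a-t,b+t)$, and the Burke property gives the second product. By Taylor expansion, $\E e^{(s+t)(B_{s,t}-\Phi)}\le e^{CQ}$ for $|s|,|t|\le3\theta$.

A path uses only one of the two sides, so $B_{-2\theta,-2\theta}\le B_{-2\theta,3\theta}\vee B_{3\theta,-2\theta}$. Hence $\E e^{\theta(B_{-2\theta,-2\theta}-\Phi)}\le2e^{CQ}$. Also $\E e^{-2\theta(B_{-\theta,-\theta}-\Phi)}\le e^{CQ}$. Since $s\mapsto B_{s,s}$ is decreasing and convex,
\[
2B_{-\theta,-\theta}-B_{-2\theta,-2\theta}\le B_{0,0}\le B_{-2\theta,-2\theta}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up}]
The value $\theta^{-1}=6(|X-Y|^{1/2}+(\Lambda|X+Y|)^{1/3})$ is admissible in Lemma \ref{lem:mgf}. So $\bar B(u,v)/\sigma$ has subexponential norm at most $C(d^{1/2}+d^{1/3})$. By Dudley's chaining bound in the plane $(T,D)$, the oscillation of $\bar B/\sigma$ on a cell has bounded subexponential norm.

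Taking $\theta=4\kappa/\sigma$ instead gives $\E e^{2\kappa|\bar B(o,v)|/\sigma}\le Ce^{C\kappa^2d(o,v)}$ for small $\kappa$. Combine the two bounds by Cauchy--Schwarz and sum over cells. For each $\e>0$ we find that $\sup_v(|\bar B(o,v)|/\sigma-\e d(o,v))$ has a bounded exponential moment of some order $\kappa(\e)$. This argument needs only $\sigma\ge\Lambda$.

For integers $|j|\le\sigma/(2\Lambda)$, the parameters $(a+j/\sigma,b-j/\sigma)$ describe the same environment, with $2\Lambda$ in place of $\Lambda$. Denote their objects by $B^j,\Phi^j,d^j$. The sums $X,Y$ change by factors $1+O(|j|\Lambda/\sigma)$, so $d^j\le C(1+|j|)d$. Apply the previous paragraph to each $j$, with $\e$ small, and take a union bound. We get $F_0\ge0$ with $\E e^{\kappa F_0}\le C$ such that, for all $j$ and $v$,
\be\label{eq:osc}
|B^j(o,v)-\Phi^j(o,v)|\le\sigma\big[F_0+|j|+\tfrac1{10}(1+|j|)\,d(o,v)\big].
\ee
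Moreover, for $u\le v$,
\be\label{eq:tilt}
\Phi^j-\Phi=-j\sigma D+\frac{j^2}{\sigma^2}\Big(\sum\frac{p^3}{1+jp/\sigma}+\sum\frac{q^3}{1-jq/\sigma}\Big),
\ee
and the last term lies in $[0,2j^2\sigma T]$. Use $G^*\le B^{\pm j}$ with the sign of $D(u,v)$, apply \eqref{eq:osc} at $u$ and $v$, and put $F=2F_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geo}]
Constants now depend on $A$. Take $o=u$. Let $\check B$ be the stationary process built from the north-east corner, and let $\check F_0$ be its variable in \eqref{eq:osc}. Put $H_0=1+F_0+\check F_0+\tau_u$ and $j=\lceil C_1H_0\rceil$, with $C_1$ large. We first show that $(\Phi(u,v)-G^*(u,v))^+/\sigma$ has bounded moments.

Suppose $j>\sigma/(2\Lambda)$. The mean weight of the south side of $R(u,v)$ is at least $\Phi-A(X+Y)/\Lambda\ge\Phi-C\sigma j^2$. Its fluctuation is $\sqrt X\le C\sigma\sqrt j$ times a variable with bounded moments. This suffices.

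Suppose $j\le\sigma/(2\Lambda)$. Then $\sigma/\Lambda$ is large, so $\Lambda Y\ge\kappa\sigma^3$. As $q\ge\Lambda/A$, \eqref{eq:tilt} gives $(\Phi^{\pm j}-\Phi)(u,v)\ge\sigma(\kappa j^2-Aj)$. Follow the maximal path of $B^j$ backwards from $v$ until it meets the south or west side of $R(u,v)$, at $z$. If $z$ is on the south side, then $(\Phi-\Phi^j)(u,z)\ge\frac23j\sigma D(u,z)$ and $d(u,z)\le2D(u,z)$. By \eqref{eq:osc},
\[
0\ge G^*(z,v)-B(z,v)=B^j(z,v)-B(z,v)\ge\sigma(\kappa j^2-Cj-4F_0),
\]
which is false for large $C_1$. So this path ends on the west side. In the same way the path of $B^{-j}$ ends on the south side.

The maximal path of $\check B$ from $u$ must therefore meet one of these two paths, at some $z\in R(u,v)$. Reversing the lattice shifts the ranges of summation by one, which changes $\Phi$ by at most $2\Lambda$ and $d$ by at most $1$. So \eqref{eq:osc} for $\check B$ gives
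\[
G^*(u,z)\ge\Phi(u,z)-\sigma\big[CH_0+\tfrac1{10}d(u,z)\big].
\]
Comparing with Lemma \ref{lem:up} shows that $d(u,z)\le CH_0$. Then \eqref{eq:osc} and \eqref{eq:tilt} give $G^*(z,v)=B^{\pm j}(z,v)\ge\Phi(z,v)-C\sigma H_0^2$. Adding, $G^*(u,v)\ge\Phi(u,v)-C\sigma H_0^2$.

Finally let $z$ be any vertex of the maximal path from $u$ to $v$. Lemma \ref{lem:up} gives
\[
G^*(u,z)\le\Phi(u,z)+\sigma\big[F+C-\tfrac12|D(u,z)|\big],\qquad G^*(z,v)\le\Phi(z,v)+\sigma[F+C].
\]
The left sides add up to $G^*(u,v)$, so the lower bound just proved yields both assertions.
\end{proof}

\end{document}
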